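\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[The Weyl--Schouten theorem for compact Lie groups]
{A short proof of the Weyl--Schouten theorem for compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 53C35, 53C18, secondary: 53B20}
\keywords{Weyl tensor, symmetric space, Bianchi identity}

\begin{abstract}
Nikolayevsky proved that a Riemannian manifold of dimension $n\ge 4$ is locally conformal to a
symmetric space of type II or IV as soon as its Weyl tensor agrees pointwise with the Weyl tensor
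of that space, up to a positive factor. We give an elementary proof which treats all these spaces
at once. Two contractions of the second Bianchi identity and the Cauchy--Schwarz inequality give
$(n-7)\|K\|^2\le 0$, where $K$ is the part of the connection orthogonal to the isotropy algebra.
Every model in question has dimension at least $8$, so $K=0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Two rigidity theorems lie behind the subject of this note. By the Weyl--Schouten Theorem, a metric
in dimension $n\ge4$ whose Weyl tensor vanishes is locally conformally flat. By a theorem of
Tricerri and Vanhecke \cite{TV}, a manifold which has, at each point, the curvature tensor of a
given irreducible symmetric space is locally isometric to that space. To look for a conformal
version of the second theorem, one uses the following notion from \cite{N2}.

\begin{definition*}
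Let $M_0$ be a homogeneous Riemannian space and let $W_0$ be its Weyl tensor at a point $o$.
A smooth Riemannian manifold $M^n$ is \emph{Weyl homogeneous, modeled on $M_0$}, if each tangent
space of $M^n$ can be isometrically identified with $T_oM_0$ so that the Weyl tensor of $M^n$
becomes a positive multiple of $W_0$.
\end{definition*}

One then asks:
\begin{quote}
\emph{When does a symmetric model $M_0$ determine the local conformal structure of $M^n$?}
\end{quote}
It need not, as the product of a nonflat surface of constant curvature with a Euclidean space shows
\cite[Section~4]{N2}. Nikolayevsky proved that it does for rank-one spaces of dimension $n>4$
\cite{N1}, then for compact simple Lie groups with bi-invariant metrics (type II) and their
noncompact duals (type IV) \cite{N2}, and later for all symmetric spaces of dimension $n>5$ without
de Rham factors of constant curvature \cite{N3}. Our purpose is to give a short proof of the second
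of these results.

\begin{theorem*}[Nikolayevsky \cite{N2}]
Suppose that $M_0$ is an irreducible symmetric space of type II or IV and of dimension $n\ge4$.
Then every smooth Weyl homogeneous Riemannian manifold modeled on $M_0$ is locally conformally
equivalent to $M_0$.
\end{theorem*}

Apart from the three-dimensional $\mathfrak{su}(2)$, a compact simple Lie algebra has rank at least
two and has at least six roots. So the assumption $n\ge4$ means that $n\ge8$. This is the only fact
from the structure theory that we will need.

The two earlier proofs known to us, in \cite{N2} and \cite{N3}, view the second Bianchi identity as
a linear system for a connection tensor $K$ and the Cotton tensor $\Phi$. In \cite{N2} the system
is solved using results on quasiderivations, on minimal adjoint orbits and on the commuting variety,
with individual arguments for the algebras of ranks two and three. Theorems on parallel Weyl tensors
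and on Codazzi tensors then identify the metric. The proof in \cite{N3} uses restricted roots and is
also divided into cases by rank.

We start from the same system and borrow several steps. The adapted frame of Lemma~\ref{l:frame}
and the tensor $\Xi$ in Lemma~\ref{l:first} come from \cite[Lemmas~1 and~3]{N2}.
Equation~\eqref{eq:div} is the classical formula for the divergence of the Weyl tensor, and appears
in this setting in \cite[proof of Lemma~6]{N3}. Diagonalizing the difference of the Schouten
tensors, as in Lemma~\ref{l:h}, is an idea from \cite[Section~2]{N3}. All these steps are proved
below. What is new is that it suffices to evaluate one number, $\ip{\Phi}{K}$, in two ways. One
contraction of the system gives $\ip{\Phi}{K}=-\frac12\|K\|^2$, and another gives
$(n-3)|\ip{\Phi}{K}|\le2\|K\|^2$. For $n\ge8$ this forces $K=0$.

\smallskip

Section~\ref{s:geo} reduces the Theorem to an algebraic Proposition, which is proved in
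Section~\ref{s:alg}. Section~\ref{s:ext}, which is not needed for the Theorem, points out some
reducible models to which the argument also applies.

\section{Proof of the Theorem}
\label{s:geo}

Tensors are written in orthonormal bases, and repeated indices are summed from $1$ to $n$. The
inner product of two tensors is the sum of the products of their corresponding components, and
$\sigma_{ijk}$ denotes the cyclic sum over $i,j,k$. An \emph{algebraic curvature tensor} is a tensor
$F_{ijkl}$ which is skew in $i,j$ and in $k,l$ and satisfies $\sigma_{ijk}F_{ijkl}=0$. It has the
familiar properties
\begin{equation}\label{eq:F}
F_{ijkl}=F_{klij},\qquad F_{ijkl}A_{kl}=2F_{ikjl}A_{kl}\quad\text{for every skew matrix $A$},
\end{equation}
the second because $F_{ijkl}=F_{ikjl}-F_{iljk}$. It is uniquely the sum of a trace-free algebraic
curvature tensor, its Weyl part, and a tensor
\[
\hat h_{ijkl}=(h_{ik}\delta_{jl}-h_{jk}\delta_{il})-(h_{il}\delta_{jk}-h_{jl}\delta_{ik}),
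\]
with a uniquely determined symmetric $h$.

Let $\g$ be the compact simple Lie algebra associated with $M_0$, with minus the Killing form as
the inner product, and let $E_i$ be an orthonormal basis of $\g$. The structure constants
$c_{ijk}=\ip{[E_i,E_j]}{E_k}$ are totally skew, and
\begin{equation}\label{eq:cc}
c_{iab}c_{jab}=\delta_{ij}.
\end{equation}
By the Jacobi identity,
\[
S_{ijkl}=\ip{[E_i,E_j]}{[E_k,E_l]}=c_{ija}c_{kla}
\]
is an $\ad$-invariant algebraic curvature tensor. The tangent space $T_oM_0$ is
$\{(X,-X)\}\subset\g\oplus\g$ for type II and $\mathrm{i}\g\subset\g^{\mathbb C}$ for type IV, and
the curvature is $R_0(X,Y)Z=-[[X,Y],Z]$ \cite[Chapters~IV and~VIII]{Hel}. So for both types, $R_0$
has components $\kappa S_{ijkl}$ in a suitable orthonormal basis, where $\kappa\ne0$ is a constant.
Its sign will play no role.

We regard $\ad(\g)$ as the subalgebra of $\mathfrak{o}(n)$ spanned by the matrices
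$(c_{pij})_{i,j}$, $p=1,\dots,n$. Its orthogonal complement $\ad(\g)^\perp$ consists of the skew
matrices $A$ with $c_{pij}A_{ij}=0$ for all $p$. For fixed $i,j$, the matrix $(S_{ijkl})_{k,l}$ lies
in $\ad(\g)$. No nonzero tensor $\hat h$ has this property:

\begin{lemma}\label{l:h}
If $h$ is symmetric and $(\hat h_{ijkl})_{k,l}\in\ad(\g)$ for all $i,j$, then $h=0$. In particular,
$W_0\ne0$.
\end{lemma}

\begin{proof}
The assumption does not depend on the orthonormal basis of $\g$, so let $h$ be diagonal, with
entries $\lambda_i$. Then
$\hat h_{ijkl}=(\lambda_i+\lambda_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$ (no summation).
If $h\ne0$, then $\lambda_i+\lambda_j\ne0$ for some $i\ne j$, so some $\ad_X$ has the
two-dimensional image $\m=\operatorname{Span}(E_i,E_j)$. Its kernel $\z$ satisfies $\g=\z\oplus\m$
and $[\z,\m]\subset\m$. For $I=\m+[\m,\m]$ we get $[\z,I]\subset I$ and $[\m,\g]\subset I$. So $I$
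is a nonzero ideal of dimension at most three, a contradiction.

If $W_0=0$, then $S=\hat h$ for some $h$, so $S=0$, which contradicts \eqref{eq:cc}.
\end{proof}

\begin{lemma}\label{l:frame}
After a smooth conformal change of the metric of $M^n$, every point has a neighborhood with a
smooth orthonormal frame $e_i$ in which the curvature tensor is
\begin{equation}\label{eq:R}
R_{ijkl}=\kappa\,(S_{ijkl}-\hat h_{ijkl}),
\end{equation}
where $h$ is a smooth symmetric tensor field.
\end{lemma}

\begin{proof}
At each point, the Weyl tensor $W$ has the components of $fW_0$ in some orthonormal basis, where
$f=\|W\|/\|W_0\|$ is positive, hence smooth. Multiplying the metric by $f$ divides the orthonormal
components of $W$ by $f$, so we may assume that $f=1$. The components of $W$ in any smooth
orthonormal frame now form a smooth map into the $\mathrm O(n)$-orbit of $W_0$. This orbit is an
embedded submanifold, as $\mathrm O(n)$ is compact. The projection of $\mathrm O(n)$ onto it is a
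submersion, so it has smooth local sections. Rotating the frame by means of such a section, we make
the components of $W$ equal to those of $W_0$. Then $R$ and $\kappa S$ have the same Weyl part,
which is \eqref{eq:R}.
\end{proof}

Fix this metric and this frame, and view $S$ as a tensor field with constant components. Write
$\nabla_{e_m}e_i=-\Gamma_{mia}e_a$, and let $K_m=(K_{mia})_{i,a}$ be the projection of the skew
matrix $\Gamma_m$ to $\ad(\g)^\perp$. As $S$ is $\ad$-invariant, $\Gamma_m-K_m$ contributes nothing
to $\nabla_mS$. Hence $\nabla_mS_{ijkl}=D_{mijkl}$, where
\begin{equation}\label{eq:D}
D_{mijkl}=K_{mia}S_{ajkl}+K_{mja}S_{iakl}+K_{mka}S_{ijal}+K_{mla}S_{ijka}.
\end{equation}
Put $\Phi_{kij}=\nabla_ih_{jk}-\nabla_jh_{ik}$. Then $\sigma_{kij}\Phi_{kij}=0$, since $h$ is
symmetric. By \eqref{eq:R}, the second Bianchi identity $\sigma_{mij}\nabla_mR_{ijkl}=0$ reads
\begin{equation}\label{eq:B}
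\sigma_{mij}D_{mijkl}=\sigma_{mij}\bigl(\Phi_{kij}\delta_{ml}-\Phi_{lij}\delta_{mk}\bigr).
\end{equation}

The following algebraic statement is proved in Section~\ref{s:alg}.

\begin{prop*}
Let $\g$ be a compact semisimple Lie algebra of dimension $n\ge8$, with $c$ and $S$ as above. Let
$K$ and $\Phi$ be $3$-tensors, skew in their last two indices, such that $K_m\in\ad(\g)^\perp$ for
all $m$ and $\sigma_{kij}\Phi_{kij}=0$. If \eqref{eq:B} holds, with $D$ given by \eqref{eq:D}, then
$K=0$ and $\Phi=0$.
\end{prop*}

We can now finish the proof of the Theorem. By the Proposition, $K=0$ at every point of the
neighborhood. So $\nabla S=0$, and the connection matrices $\Gamma_m$ take values in the Lie algebra
$\ad(\g)$. The curvature matrices $(R_{ijkl})_{k,l}$ are linear combinations of the $\Gamma_m$,
their derivatives and their commutators, so they also lie in $\ad(\g)$. By \eqref{eq:R} the same is
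true of $(\hat h_{ijkl})_{k,l}$, and Lemma~\ref{l:h} gives $h=0$. Thus $R=\kappa S$ and
$\nabla R=0$.

By Cartan's theorem \cite[Chapter~VI, Section~7]{KN}, if two Riemannian manifolds have parallel
curvature tensors, then a linear isometry between tangent spaces which matches these tensors is the
differential of a local isometry. So $M^n$, with the metric of Lemma~\ref{l:frame}, is locally
isometric to $M_0$. \qed

\section{Proof of the Proposition}
\label{s:alg}

For $A\in\ad(\g)^\perp$ we have $S_{ijkl}A_{kl}=0$, and so $S_{ikjl}A_{kl}=0$ by \eqref{eq:F}. In
view of the symmetries of $S$, this means that
\begin{equation}\label{eq:kill}
\text{the contraction of $A\in\ad(\g)^\perp$ with any two indices of $S$ is zero.}
\end{equation}
In particular, this applies to each $K_m$. In the next two lemmas, the assumptions of the
Proposition are in force. We first contract \eqref{eq:B} with the structure constants.

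\begin{lemma}\label{l:first}
$\ip{\Phi}{K}=-\frac12\|K\|^2$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:D} by $c_{pkl}$. Each of the last two terms gives
$K_{mka}S_{ijal}c_{pkl}=c_{ijb}K_{mka}S_{bapk}$, which is zero by \eqref{eq:kill}. So by
\eqref{eq:cc},
\[
D_{mijkl}c_{pkl}=K_{mia}c_{ajp}-K_{mja}c_{aip}.
\]
Therefore \eqref{eq:B} implies
$\sigma_{mij}(K_{ija}-K_{jia})c_{amp}=2\sigma_{mij}\Phi_{aij}c_{amp}$. In other words,
\[
\sigma_{mij}\Xi_{aij}c_{amp}=0,\qquad\text{where}\quad \Xi=\tau-K-2\Phi,\quad
\tau_{aij}=K_{aij}+K_{ija}+K_{jai}.
\]
This says that $F_{ijkl}=\Xi_{aij}c_{akl}$ is an algebraic curvature tensor. By \eqref{eq:cc} we
have $\Xi_{pij}=F_{ijkl}c_{pkl}$, so the two identities \eqref{eq:F} give
\[
\Xi_{pij}=F_{klij}c_{pkl}=\Xi_{akl}c_{pkl}\,c_{aij},\qquad
\Xi_{pij}=2F_{ikjl}c_{pkl}=2\,\Xi_{aik}S_{ajpk}.
\]
Let $A\in\ad(\g)^\perp$. The first formula shows that $\Xi_{pij}A_{ij}=0$. The second formula and
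\eqref{eq:kill} show that $\Xi_{pij}A_{pj}=0$, and then $\Xi_{pij}A_{pi}=0$, as $\Xi$ is skew in
$i,j$. It follows that $\Xi$ is orthogonal to every tensor obtained from $K$ by permuting the
indices. In particular, $\ip{\Xi}{\tau}=\ip{\Xi}{K}=0$.

The tensor $\tau$ is invariant under cyclic permutations, and the cyclic sums of $K$ and $\Phi$ are
$\tau$ and $0$. So $\ip{K}{\tau}=\frac13\|\tau\|^2$ and $\ip{\Phi}{\tau}=0$. Hence
$0=\ip{\Xi}{\tau}=\frac23\|\tau\|^2$, that is, $\tau=0$. Now $0=\ip{\Xi}{K}=-\|K\|^2-2\ip{\Phi}{K}$.
\end{proof}

Next we contract \eqref{eq:B} with the metric.

\begin{lemma}\label{l:second}
$(n-3)\,|\ip{\Phi}{K}|\le2\|K\|^2$.
\end{lemma}

\begin{proof}
The tensor $D_{mijkl}$ is skew in $i,j$ and in $k,l$. Moreover, $D_{mijkj}=K_{mik}+K_{mki}=0$, by
\eqref{eq:kill} and because $S_{ijkj}=\delta_{ik}$. So putting $l=m$ in \eqref{eq:B} and summing, we
get
\[
D_{mijkm}=(n-3)\Phi_{kij}+\phi_j\delta_{ik}-\phi_i\delta_{jk},\qquad\text{where}\quad
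\phi_j=\Phi_{mmj}.
\]
A further contraction, with $k=i$, gives $0=(2n-4)\phi_j$. Therefore
\begin{equation}\label{eq:div}
(n-3)\Phi_{kij}=K_{mia}S_{ajkm}+K_{mja}S_{iakm}+K_{mka}S_{ijam}+K_{mma}S_{ijka}.
\end{equation}
Multiply this by $K_{kij}$. The last two terms give zero by \eqref{eq:kill}. The first two give
equal sums, as one sees by interchanging $i$ and $j$. So
\[
(n-3)\ip{\Phi}{K}=2K_{kij}K_{mia}c_{ajb}c_{kmb}=2\ip{U}{V},
\]
where $U_{mbij}=K_{kij}c_{kmb}$ and $V_{mbij}=K_{mia}c_{ajb}$. By \eqref{eq:cc},
$\|U\|=\|V\|=\|K\|$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The two lemmas give $(n-3)\|K\|^2\le4\|K\|^2$. As $n\ge8$, we obtain $K=0$, and then $\Phi=0$ by
\eqref{eq:div}. This proves the Proposition. \qed

\section{An Extension}
\label{s:ext}

The conclusion of the Theorem also holds when $M_0$ is a compact semisimple group of dimension
$n\ge8$ whose metric is a negative multiple of the Killing form, or the noncompact dual of such a
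group. This includes $S^3\times S^3\times S^3$ and $S^3\times\mathrm{SU}(3)$, which have factors of
constant curvature and so fall outside the assumptions of \cite{N3}.

Indeed, once $n\ge8$ is known, the simplicity of $\g$ is used only in Lemma~\ref{l:h}. For
semisimple $\g$, the proof of that lemma shows that if $i\ne j$ and $\lambda_i+\lambda_j\ne0$, then
$E_i$ and $E_j$ lie in a common simple ideal of dimension three. Suppose that
$\lambda_1+\lambda_2\ne0$, and let $I$ be this ideal for $E_1,E_2$. Distinct simple ideals intersect
trivially, so for each $E_k\notin I$ we have $\lambda_k=-\lambda_1=-\lambda_2\ne0$. Any two such
vectors $E_k$ then lie in a common simple ideal of dimension three, and hence all of them lie in a
single one. But there are at least $n-3\ge5$ of them, a contradiction. So Lemma~\ref{l:h} remains
true, and the rest of the proof is unchanged.

\end{document}
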